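\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Lv}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf Optimal domain for the Hardy operator and isomorphisms with rearrangement invariant spaces}\footnote{{\sl Keywords:} Hardy operator, optimal domain, Ces\`aro space, r.i.\ space, Lorentz spaces, complemented subspace. {\sl MSC2020:} 46E30, 46B03, 46B42.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

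{\narrower\noindent\small{\bf Abstract.} We ask when the optimal domain for the Hardy operator with values in a rearrangement invariant space $X$ is isomorphic, as a Banach space, to some rearrangement invariant space. If $X$ is separable, or is any Orlicz, Lorentz or Marcinkiewicz space, this happens exactly when the domain is a weighted $L^1$-space. In particular, $Ces_\infty$ is not isomorphic to a rearrangement invariant space. The result fails for general $X$: we construct a nonseparable space which is isomorphic to its own domain. For the minimal Lorentz spaces, the sufficient condition of Delgado and Soria turns out to be necessary.\par}

\section{Introduction}

Given a rearrangement invariant (r.i.) space $X$ on $\R^+$, consider the Hardy operator
$$
Sf(x)=\frac1x\int_0^xf(y)\,dy,\qquad x>0,
$$
and its \emph{optimal domain}
$$
[S,X]=\{f\colon S|f|\in X\},\qquad \|f\|_{[S,X]}=\|S|f|\,\|_X ,
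$$
also known as the Ces\`aro space of $X$. Throughout, r.i.\ spaces are real Banach function spaces on $I=(0,1)$ or $I=\R^+$, which are either separable or have the Fatou property (see \cite{KPS,LT}). The target $X$ is taken on $\R^+$, and we assume that $[S,X]\ne\{0\}$. By an isomorphism we mean a linear homeomorphism, which need not preserve the order.

Delgado and Soria proved that $[S,X]$ is not r.i.\ when $S$ is bounded on $X$ \cite[Theorem 2.5]{DS}. They also found a condition on $\varphi$ under which the domain for the Lorentz space $\Lambda_\varphi$ is a weighted $L^1$-space \cite[Theorem 4.4]{DS} (see also \cite[Theorem 8]{LM}). In that case the domain, although not r.i., is isomorphic to the r.i.\ space $L^1$. It is natural to ask whether such an isomorphism can occur in any other way. On $(0,1)$, Curbera and Ricker \cite{CR} showed that the domain is never r.i., and characterized when it is order isomorphic to an AL-space. The closest result known to us is due to Astashkin, Le\'snik and Maligranda \cite{ALM}: if $X$ is a reflexive r.i.\ space on $(0,1)$ and $S$ is bounded on $X$, then the domain is not isomorphic to an r.i.\ space on $(0,1)$. We remove both hypotheses, allow the second space to be defined on either interval, and treat nonseparable spaces. The main difficulty lies in this last case, since many nonseparable r.i.\ spaces contain complemented copies of $L^1$.

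In Section~\ref{s2} we describe $[S,X]$ by dyadic blocks and introduce the class of \emph{tame} spaces. It contains all separable r.i.\ spaces, all Orlicz spaces, all the spaces $\Lambda_\varphi$ and all r.i.\ spaces with a nontrivial upper estimate. Section~\ref{s3} deals with complemented copies of $L^1$. In Section~\ref{s4} we prove our main result (Theorem~\ref{main}): for tame $X$, the domain is isomorphic to an r.i.\ space if and only if it is a weighted $L^1$-space. In Section~\ref{s5} we show that this is false for arbitrary $X$, even if $S$ is bounded on $X$ (Theorem~\ref{counter}). Finally, in Section~\ref{s6} we prove the converse of \cite[Theorem 4.4]{DS} and extend the main result to all Marcinkiewicz spaces. Apart from these, we do not determine for which non-tame spaces the equivalence holds.

\section{Optimal domain and weighted $L^1$-spaces}\label{s2}

We write $f^*$ for the decreasing rearrangement of $f$, $f^{**}=Sf^*$, and $\Gamma_X=\{f\colon f^{**}\in X\}$. For an r.i.\ space $Y$, we denote by $Y'$ its K\"othe dual and by $\varphi_Y$ its fundamental function. Recall that $Y'$ is norming, that $\varphi_Y(t)/t=1/\varphi_{Y'}(t)$ decreases, that $f^{**}\le g^{**}$ implies $\|f\|_Y\le\|g\|_Y$ for $f,g\in Y$, and that conditional expectations are contractions on $Y$ and $Y'$.

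The dual of a Banach function space $W$ is the sum of two bands: $W'$ and the singular functionals (see \cite[Chapter X]{KA}). A functional vanishing on an order dense ideal is singular. If $s\ge0$ is singular and $y\ge0$, there are sets $E_m\downarrow\emptyset$ with $s(y\chi_{E_m})=s(y)$. If $W$ has the Fatou property, then $W''=W$, and there is a contractive band projection $\pi\colon(W')^*\to W$.

The symbol $\E$ stands for expectation, and the $\e_j$ are signs, chosen independently and uniformly when they appear under $\E$. We will often use the inequalities
\begin{equation}\label{khin}
\max_j|x_j|\le\E\Big|\sum_j\e_jx_j\Big|,\qquad
\Big(\sum_jx_j^2\Big)^{1/2}\le\sqrt2\,\E\Big|\sum_j\e_jx_j\Big| .
\end{equation}
Both hold in any Banach lattice, and the first one also holds with a norm in place of the modulus.

Let $I_k=[2^k,2^{k+1})$, $k\in\mathbb Z$, and set
$$
f^\sharp=\sum_k\Big(2^{-k}\int_{I_k}|f|\Big)\chi_{I_k},\qquad
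u^\flat=\sum_k\|u\|_{L^\infty(I_k)}\chi_{I_k}.
$$
Our starting point is a form of the blocking technique of \cite{GE}. A description of this kind, under restrictions on the Boyd indices of $X$, is given in \cite{KT}.

\begin{proposition}\label{block}
For every measurable $f$, we have $(S|f|)^*\le2(f^\sharp)^{**}\le24(S|f|)^*$.
\end{proposition}

\begin{proof}
Assume $f\ge0$. The first inequality follows from $Sf(x)\le2Sf^\sharp(2x)\le2(f^\sharp)^{**}(x)$. For the second, observe that $Sf^\sharp(t)\le2Sf(2t)$ and $f^\sharp(y)\le4Sf(2y)$. Hence
$$
(f^\sharp)^{**}(t)\le Sf^\sharp(t)+\sup_{y\ge t}f^\sharp(y)\le6\sup_{y\ge2t}Sf(y).
$$
Since $Sf\ge Sf(y)/2$ on $[y,2y]$, the last supremum is at most $2(Sf)^*(t)$.
\end{proof}

From now on, $Z$ denotes $[S,X]$ with the equivalent norm $\|f\|_Z=\|(f^\sharp)^{**}\|_X$. Then
$$
\|f^\sharp\|_Z=\|f\|_Z,\qquad\|u^\flat\|_{Z'}=\|u\|_{Z'}.
$$
If $X$ is separable, or has the Fatou property, the same is true of $Z$. Define the weight
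$$
w(t)=\|\min(1/t,1/\cdot)\|_X .
$$
It is finite because $Z\ne\{0\}$. Moreover, $w$ decreases, $tw(t)$ increases, and $\|f\|_Z=w(2^k)\|f\|_1$ if $f$ is supported in $I_k$. In particular, $L^1(w)\subset[S,X]$, where $L^1(w)=L^1(w(t)\,dt)$.

\begin{proposition}\label{crit}
$[S,X]=L^1(w)$ if and only if $\Gamma_X=\{f\colon\int_0^\infty f^*w<\infty\}$.
\end{proposition}

\begin{proof}
Necessity is clear, since $f\in\Gamma_X$ means that $f^*\in[S,X]$. Conversely, if $f\in Z$, then $f^\sharp\in\Gamma_X$, and $\int|f|w\le2\int f^\sharp w\le2\int(f^\sharp)^*w<\infty$.
\end{proof}

We now measure how far an r.i.\ space $Y$ is from being order continuous. Set
$$
\tau_Y(f)=\lim_{m\to\infty}\big\|f^*\chi_{(0,1/m)\cup(m,\infty)}\big\|_Y,
$$
$$
\rho_n(Y)=\frac1n\sup\Big\{\tau_Y\big(\max_{j\le n}|f_j|\big)\colon\|f_j\|_Y\le1\Big\}.
$$
Always $\rho_n(Y)\le1$. We say that $Y$ is \emph{tame} if $\rho_n(Y)\to0$.

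\begin{example}\label{extame}
(a) If $Y$ is separable, then $\tau_Y=0$, so $Y$ is tame.

(b) If $Y$ satisfies an upper $p$-estimate for some $p>1$, then $\rho_n(Y)\le Cn^{1/p-1}$. This applies to $L^\infty$ and to $L^{p,\infty}$, $1<p<\infty$.

(c) Let $Y=L_M$ be an Orlicz space with the Luxemburg norm. If $\|f_j\|_Y\le1$ and $f=\max_j|f_j|$, then $\int M(f^*)\le n<\infty$, and so $\tau_Y(f)\le1$. Thus $\rho_n(Y)\le1/n$.

(d) Let $Y=\Lambda_\varphi$, with norm $\int f^*d\varphi$, where $\varphi$ is increasing and concave. Then $\tau_Y(f)\le\varphi(0^+)\|f\|_\infty+\varphi(\infty)f^*(\infty)$, with $0\cdot\infty=0$. Each term is at most $1$ when $f$ is a finite maximum of functions in the unit ball. Thus $\rho_n(Y)\le2/n$.
\end{example}

Parts (c) and (d) are related to the semi-$M$ property of de Jonge \cite{dJ}.

\begin{lemma}\label{tails}
Let $Y$ be an r.i.\ space and $y\in Y$.
\begin{itemize}
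\item[(a)] If $g_m$ are decreasing functions, $0\le g_m\le y^*$, and $\limsup_mg_m(x)\le y^*(\infty)$ for all $x>0$, then $\limsup_m\|g_m\|_Y\le2\tau_Y(y)$.
\item[(b)] If $E_m\downarrow\emptyset$, then $\lim_m\|y\chi_{E_m}\|_Y\le2\tau_Y(y)$. For a suitable choice of such sets, the limit is at least $\tau_Y(y)/3$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $g_m\le y^*\chi_{(0,1/k)\cup(k,\infty)}+g_m(1/k)\chi_{(0,k]}$, together with the inequality $y^*(\infty)\|\chi_{(0,k]}\|_Y\le\tau_Y(y)$.

The first part of (b) follows by taking $g_m=(y\chi_{E_m})^*$. For the second, if $\lim_m\|y^*\chi_{(m,\infty)}\|_Y\ge\tau_Y(y)/2$, take $E_m=(m,\infty)$. Otherwise $\lim_m\|y^*\chi_{(0,1/m)}\|_Y\ge\tau_Y(y)/2$. We then choose sets $D_i$ of measure $2^{-i}$ with $(y\chi_{D_i})^*\ge\frac23y^*\chi_{(0,2^{-i})}$, and take $E_m=\bigcup_{i\ge m}D_i$.
\end{proof}

\section{Complemented copies of $L^1$}\label{s3}

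Kalton \cite{K1,K2} showed that $L^1$ is the only separable r.i.\ space on $(0,1)$ containing a copy of $L^1$. We need a quantitative result of this type for complemented copies in tame spaces.

\begin{proposition}\label{peak}
Let $Y$ be a tame r.i.\ space on $I$, and $C\ge1$. There is $c>0$ with the following property. If $J\colon L^1(0,1)\to Y$ and $P\colon Y\to L^1(0,1)$ have norms at most $C$ and $PJ=\mathrm{Id}$, then
$$
\kappa:=\lim_{\delta\to0}\ \sup\Big\{\int_A|Jf|\colon\|f\|_1=1,\ |A|\le\delta\Big\}>c .
$$
\end{proposition}

\begin{proof}
There are two cases. If $\varphi_Y(t)/t$ is unbounded, then $\kappa=0$, because $\int_A|y|\le\|y\|_Y|A|/\varphi_Y(|A|)$, and we put $c_0=1$. Otherwise, there is $c_0$ such that $\|y\|_Y\le c_0\|y\|_1$. We will show that $\kappa\ge1/(4Cc_0)$, which in particular rules out the first case.

Let $A\subset(0,1)$ have positive measure, let $\Omega\subset I$ have finite measure, and let $\delta>0$. We claim that there are a function $d$ and a set $D\subset I$ such that
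\begin{equation}\label{claim}
|d|=\frac{\chi_A}{|A|},\quad\int d=0,\quad|D\cap\Omega|\le\delta,\quad\|(Jd)\chi_{I\setminus D}\|_Y\le c_0\kappa+\delta .
\end{equation}
Fix $\eta>0$. By Chebyshev's inequality, there is $M$ such that, whenever $\|e\|_1=1$, we can write $(Je)\chi_\Omega=b+p$, with $|b|\le M\chi_\Omega$ and $\|p\|_1\le\kappa+\eta$. Split $A$ into $K$ sets of equal measure. On the $i$-th set take a function $e_i$ of mean zero, constant modulus and norm one, and decompose $(Je_i)\chi_\Omega=b_i+p_i$. Then $\E\|K^{-1}\sum\e_ib_i\|_1\le M|\Omega|/\sqrt K$. So, for large $K$ and some signs, $d=K^{-1}\sum\e_ie_i$ satisfies $\|(Jd)\chi_\Omega\|_1\le\kappa+2\eta$. If $\eta$ is small, \eqref{claim} holds with $D=(I\setminus\Omega)\cup\{|Jd|>\sqrt\eta\}$ in the first case, and with $D=I\setminus\Omega$ in the second.

For $h\in L^\infty(0,1)$, let $Vh\in Y'$ be the order continuous part of $P^*h$, and define the lattice seminorm
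$$
[y]=\sup_{\|h\|_\infty\le1}\int|y|\,|Vh|\le C\|y\|_Y .
$$
Every operator from $L^\infty$ into $L^1$ is weakly compact, and so is $h\mapsto yVh$. By the Dunford--Pettis criterion (see \cite{AK} for both facts), given $y\in Y$ and $\e>0$, there are $\delta>0$ and a set $\Omega$ of finite measure such that $[y\chi_D]\le\e$ whenever $|D\cap\Omega|\le\delta$.

Fix $m$ and $\e>0$. Starting from $A_0=(0,1)$, we apply \eqref{claim} to $A_{l-1}$ to obtain $d_l$ and $D_l$, and put $A_l=\{d_l>0\}$ and $y_l=Jd_l$, for $l=1,\dots,m$. At each step, $\Omega$ and $\delta\le\e$ are chosen so that $[y_j\chi_{D_l}]\le\e$ for all $j<l$. The functions $x_l=y_l\chi_{D_l\setminus\bigcup_{i>l}D_i}$ are disjointly supported, and
$$
[y_l-x_l]\le C(c_0\kappa+\e)+m\e .
$$
Also, $\sum d_l=\chi_{A_m}/|A_m|-1$, so that $[\sum y_l]\le2C^2$.

The sets $A_{l-1}\setminus A_l$ are disjoint. Let $h_l$ be their characteristic functions, and write $P^*h_l=v_l+s_l$, with $v_l=Vh_l$ and $s_l$ singular. Then
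\begin{equation}\label{half}
\int y_lv_l+s_l(y_l)=\int d_lh_l=-\frac12 .
\end{equation}
By \eqref{khin}, $\int|y|\max_l|v_l|\le[y]$ for all $y\in Y$. Hence
$$
\sum_l\Big|\int y_lv_l\Big|\le\sum_l[y_l-x_l]+\Big[\sum_lx_l\Big]\le2C^2+2m\big(C(c_0\kappa+\e)+m\e\big).
$$
On the other hand, $s=(\sum s_l^2)^{1/2}$ is singular, with $\|s\|\le\sqrt2\,C$, and by Lemma~\ref{tails}(b) we have $s(y)\le2\|s\|\tau_Y(y)$ for $y\ge0$. The Cauchy--Schwarz inequality for lattices \cite[Proposition 1.d.2]{LT} gives, for every $\eta>0$,
\begin{align*}
\sum_l|s_l(y_l)|&\le s\Big(\big(\textstyle\sum_ly_l^2\big)^{1/2}\Big)
\le s\Big(\eta\textstyle\sum_l|y_l|+\eta^{-1}\max_l|y_l|\Big)\\
&\le\sqrt2\,C^2m\big(\eta+2\eta^{-1}\rho_m(Y)\big).
\end{align*}
Now add \eqref{half} over $l$ and divide by $m$. Letting $\e\to0$, then $m\to\infty$, and then $\eta\to0$, we get $1/2\le2Cc_0\kappa$.
\end{proof}

\begin{theorem}\label{into}
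Let $X$ be any r.i.\ space. If $[S,X]$ is isomorphic to a complemented subspace of a tame r.i.\ space, then $[S,X]=L^1(w)$.
\end{theorem}

\begin{proof}
Let $Y$ be tame, and let $J\colon Z\to Y$ and $P\colon Y\to Z$ satisfy $PJ=\mathrm{Id}$. The functions in $Z$ supported in $I_k$ form a $1$-complemented isometric copy of $L^1(0,1)$. So Proposition~\ref{peak} applies to all these copies with the same $c$.

Take $f\in Z$ supported in finitely many $I_k$, and let $a_k=\|f\chi_{I_k}\|_Z$. For these $k$ we choose successively $z_k$ of norm one, supported in $I_k$, and sets $A_k$ with $\int_{A_k}|Jz_k|>c$. Each set can be taken as small as we wish. Removing the later sets from the earlier ones, we can therefore make them disjoint, with $\sum|A_k|\le1$ and $\int_{A_k}|Jz_k|\ge c/2$. Since $(\sum\e_ka_kz_k)^\sharp=f^\sharp$, it follows from \eqref{khin} that
$$
\|J\|\,\|f\|_Z\ge\big\|\max_ka_k|Jz_k|\,\big\|_Y\ge\frac c2\,\varphi_Y(1)\sum_ka_k\ge\frac c2\,\varphi_Y(1)\int|f|w .
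$$
By monotone convergence, $Z\subset L^1(w)$.
\end{proof}

\begin{remark}
The same proof works for a target $X$ on $(0,1)$, if we form $f^\sharp$ with the intervals whose endpoints are $2^k/(1+2^k)$, $k\in\mathbb Z$. Indeed, the bi-Lipschitz map $x\mapsto2x/(1+x)$ sends each of these intervals onto the next, which shows that $\|S|f|\,\|_X\approx\|Sf^\sharp\|_X$. Thus, for separable $X$ on $(0,1)$, the domain is isomorphic to an r.i.\ space only if it is a weighted $L^1$-space. If this happens and $S$ is bounded on $X$, the normalized characteristic functions of the intervals with $k<0$ span $\ell^1$ in $X$, and $X$ is not reflexive. So we recover the theorem of \cite{ALM} quoted in the Introduction.
\end{remark}

\section{Optimal domain and r.i.\ spaces}\label{s4}

In view of Theorem~\ref{into}, what remains is to show that tameness passes from $X$ to any r.i.\ space complemented in $[S,X]$. We need three lemmas. The first one transfers the hypothesis to $Z$.

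\begin{lemma}\label{thin}
Let $X$ have the Fatou property. Suppose that $F_{r,j}\in Z$, for $r\ge1$ and $1\le j\le n$, satisfy $\|\sum_{r\le m}\e_rF_{r,j}\|_Z\le1$ for all $j$, all $m$ and all signs. Then
$$
\limsup_{r\to\infty}\big\|\max_{j\le n}F_{r,j}^\sharp\big\|_Z\le4n\rho_n(X).
$$
\end{lemma}

\begin{proof}
Put $b_j=\sup_rF_{r,j}^\sharp$ and $b=\max_jb_j$. Applying \eqref{khin} in each $L^1(I_k)$ we get $\max_{r\le m}F_{r,j}^\sharp\le\E(\sum_{r\le m}\e_rF_{r,j})^\sharp$, and so $\|b_j^{**}\|_X\le1$. We also get $\sum_r\|F_{r,j}\|_{L^1(I_k)}^2<\infty$, so that $F_{r,j}^\sharp\to0$ on each $I_k$. Hence the upper limit in the statement is at most $\lim_m\|(b\chi_{E_m})^{**}\|_X$, where $E_m=\R^+\setminus[2^{-m},2^m)$.

If $t>b^*(\infty)$, then $(b-t)_+$ is integrable, and
$$
(b\chi_{E_m})^{**}(x)\le t+\frac1x\int_{E_m}(b-t)_+\longrightarrow t .
$$
By Lemma~\ref{tails}(a), the limit above is at most $2\tau_X(b^{**})$. Next, for $t>0$,
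$$
|\{b^{**}>2t\}|\le\frac1t\int(b-t)_+\le\sum_j\frac1t\int(b_j-t)_+\le\sum_j|\{b_j^{**}>t\}| .
$$
The first inequality follows from $xb^{**}(x)\le tx+\int(b-t)_+$. For the last, if $x=|\{b_j^{**}>t\}|$ is finite, then $\int(b_j-t)_+\le\int_0^xb_j^*\le tx$. Thus $b^{**}\le2(\max_jx_j)^*$, where the $x_j$ are disjointly supported copies of the $b_j^{**}$. Therefore $\tau_X(b^{**})\le2n\rho_n(X)$.
\end{proof}

The second lemma is the key estimate. The use of square functions to study complemented unconditional sequences goes back to \cite{JMST,BCLT}, and Step 2 below adapts an idea from \cite{MS}.

Let $\Lv$ be a finite set, divided into $n\ge2$ possibly empty parts $\Lv_1,\dots,\Lv_n$, and let $N_s$, $s\in\Lv$, be positive integers. Put
$$
\A_j=\{(s,i)\colon s\in\Lv_j,\ 1\le i\le N_s\},\qquad\A=\bigcup_j\A_j .
$$
A \emph{transversal} is a set $\sigma\subset\A$ containing exactly one pair $(s,i)$ for each $s\in\Lv$. We write $\sigma_j=\sigma\cap\A_j$.

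\begin{lemma}\label{key}
Let $F_a\in Z$ and $U_a\in Z'$, for $a\in\A$, and set $H_{(s,i)}=F_{(s,i)}/N_s$. Let $\lambda\in\mathbb N$ and $\eta\ge0$. Suppose that, for all transversals and all signs,
\begin{itemize}
\item[(i)] $\|\sum_{a\in\sigma_j}\e_aF_a\|_Z\le1$ for each $j$, and $\|\sum_{a\in\sigma}\e_aU_a\|_{Z'}\le1$;
\item[(ii)] $\|\sum_{a\in\A}\e_aH_a\|_Z\le n/\lambda$ and $\|\sum_{a\in\A}\e_aU_a\|_{Z'}\le\lambda$;
\item[(iii)] $\|\max_j(\sum_{a\in\sigma_j}\e_aF_a)^\sharp\|_Z\le\eta n$.
\end{itemize}
Then, with a constant $C_\lambda$ depending only on $\lambda$,
$$
\sum_{a\in\A}\int|H_aU_a|\le n\big(32\lambda^{-1/2}+C_\lambda\eta\big).
$$
\end{lemma}

\begin{proof}
For $B\subset\A$ write $U_B=(\sum_{a\in B}U_a^2)^{1/2}$, and define $F_B$ and $H_B$ in the same way. Let $\sigma$ be a uniformly random transversal. The $\sigma_j$ are independent, and $\sum_{a\in\A_j}\e_aH_a$ is the average over $\sigma$ of $\sum_{a\in\sigma_j}\e_aF_a$. By \eqref{khin} and convexity,
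$$
\|H_{\A_j}\|_Z\le\sqrt2,\qquad\|H_\A\|_Z\le\sqrt2\,n/\lambda,
$$
$$
\|\max_jF_{\sigma_j}^\sharp\|_Z\le\sqrt2\,\eta n,\qquad\|\max_jH_{\A_j}^\sharp\|_Z\le\sqrt2\,\eta n .
$$
Set
$$
\beta_j=U_{\sigma_j}^\flat,\qquad g=\E\max_j\beta_j,\qquad G=\E\Big(\sum_{a\in\A}\e_aU_a\Big)^\flat .
$$
These functions are constant on each $I_k$. Moreover, $\|\max_j\beta_j\|_{Z'}\le\sqrt2$, $\|g\|_{Z'}\le\sqrt2$, $\|G\|_{Z'}\le\lambda$ and $U_\A\le\sqrt2\,G$.

\medskip\noindent\emph{Step 1: large values.} By the Cauchy--Schwarz inequality,
$$
\sum_{a\in\A_j}|H_aU_a|\chi_{\{|U_a|>2g\}}=\E\sum_{a\in\sigma_j}|F_aU_a|\chi_{\{|U_a|>2g\}}\le2\,\E\big[F_{\sigma_j}(\beta_j-g)_+\big].
$$
Let $\gamma_j=\max_{i\ne j}\beta_i$. It is independent of $\sigma_j$, and $\E\gamma_j\le g$. By Jensen's inequality, the right-hand side is at most $2\,\E[F_{\sigma_j}(\beta_j-\gamma_j)_+]$. At each point at most one of the numbers $\beta_j-\gamma_j$ is positive. Hence
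\begin{equation}\label{large}
\sum_{a\in\A}\int_{\{|U_a|>2g\}}|H_aU_a|\le2\,\E\int\max_jF_{\sigma_j}^\sharp\,\max_j\beta_j\le4\eta n .
\end{equation}

\noindent\emph{Step 2: exceptional indices.} Let $R=\lambda^2$ and $L=R\,11^R$. We claim that for each $k$ there is $\mathcal J_k\subset\{1,\dots,n\}$, with at most $L$ elements, such that
\begin{equation}\label{catch}
\sum_{l=1}^RU_{B_l}\le4G\quad\text{a.e.\ on }I_k,
\end{equation}
whenever $B_1,\dots,B_R$ are disjoint, possibly empty sets, each contained in some $\A_j$ with $j\notin\mathcal J_k$.

Suppose not, and let $G_k$ be the value of $G$ on $I_k$. Each family $(B_l)$ involves at most $R$ indices $j$. So we can select successively $11^R$ families $(B_l^\nu)_{l\le R}$ violating \eqref{catch}, no two of which involve the same $j$. Let $\xi_\nu=\sum_l\sum_{a\in B_l^\nu}\e_aU_a$, and choose a point $x_\nu\in I_k$ with $\sum_lU_{B_l^\nu}(x_\nu)>4G_k$, at which $|\xi_\nu(x_\nu)|\le\|\xi_\nu\|_{L^\infty(I_k)}$ for all signs.

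By the Paley--Zygmund inequality, a Rademacher sum $\sum\e_ac_a$ is at least $\frac12(\sum c_a^2)^{1/2}$ with probability at least $3/32>1/11$. Therefore $\|\xi_\nu\|_{L^\infty(I_k)}>2G_k$ with probability at least $11^{-R}$. These events are independent, so one of them occurs with probability greater than $1/2$. Hence $\E\max_\nu\|\xi_\nu\|_{L^\infty(I_k)}>G_k$. But the $\xi_\nu$ and the remaining part of $\sum_a\e_aU_a$ are independent and symmetric, so the first inequality in \eqref{khin} shows that this expectation is at most $G_k$. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: small values.} Put $t=2g+5G/R$. Fix $x\in I_k$ at which all the inequalities \eqref{catch} hold and $G(x)>0$, and evaluate all functions at $x$. Among the indices $j\notin\mathcal J_k$, call \emph{leading} the $R$ indices with the largest $U_{\A_j}$ (all of them, if there are fewer). By \eqref{catch}, the others satisfy $U_{\A_j}\le4G/R$.

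Let $B$ be the set of those $a$ which belong to some $\A_j$ with $j$ leading and satisfy $|U_a|\le2g$. Since $2g\le t$, each $B\cap\A_j$ can be split into sets $B'$ with $t\le U_{B'}\le\sqrt2\,t$, and one remainder with $U_{B'}<t$. There are at most $R$ remainders. There are fewer than $R$ sets of the first kind, by \eqref{catch} and because $Rt>4G$. Applying \eqref{catch} to each kind, we get
$$
U_B^2\le4G(\sqrt2\,t+t)\le10\,Gt,\qquad\text{and so}\qquad U_B\le2\big(\lambda^{-1/2}G+\lambda^{1/2}t\big).
$$
Consequently, a.e.\ on $I_k$,
\begin{align*}
\sum_{a\in\A}|H_aU_a|\chi_{\{|U_a|\le2g\}}\le{}&\sqrt2\,G\sum_{j\in\mathcal J_k}H_{\A_j}+\frac{4G}R\sum_{j=1}^nH_{\A_j}\\
&+2H_\A\big(\lambda^{-1/2}G+\lambda^{1/2}t\big).
\end{align*}
Integrate and sum over $k$. The first term gives at most $\sqrt2\,L\int G\max_jH_{\A_j}^\sharp\le2L\lambda\eta n$. The second gives at most $4\sqrt2\,n/\lambda$. Since $\|t\|_{Z'}\le8$, the third gives at most $18\sqrt2\,n\lambda^{-1/2}$. Adding \eqref{large}, we obtain the result with $C_\lambda=4+2L\lambda$.
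\end{proof}

The third lemma produces the estimates (ii), by dilating the level sets of a function by different factors. Its proof combines the variational approach to Lozanovskii's factorization (see \cite{Gi}) with Brouwer's fixed point theorem.

\begin{lemma}\label{balance}
Let $Y$ be an r.i.\ space on $I$. Let $f=\sum_sf_s\chi_{A_s}$ and $u=\sum_su_s\chi_{A_s}$ be finite sums, with $f_s,u_s>0$ and disjoint sets of measures $\mu_s\in(0,\infty)$. Assume $\|f\|_Y\le n$ and $\|u\|_{Y'}\le1$. Let $\lambda,K>0$, with $|\supp f|+K\|f\|_1\le|I|$. Then there are a set of indices $\Lv$ and integers $1\le N_s\le\max(1,Kf_s)$, $s\in\Lv$, such that, for disjoint sets $B_s$ of measure $N_s\mu_s$,
$$
\Big\|\sum_{s\in\Lv}u_s\chi_{B_s}\Big\|_{Y'}\le\lambda,\qquad
\Big\|\sum_{s\in\Lv}\frac{f_s}{N_s}\chi_{B_s}\Big\|_Y\le\frac{2n}\lambda,
$$
and
$$
\sum_{s\in\Lv}f_su_s\mu_s\ge\int fu-\frac n\lambda-\frac{\lambda\,\varphi_Y(K\|f\|_1)}K .
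$$
\end{lemma}

\begin{proof}
Put $m_s=f_su_s\mu_s$, so that $\sum m_s\le n$, and $M_s=\max(1,Kf_s)$. For a real vector $N\in\prod_s[1,M_s]$, take disjoint sets $B_s$ of measure $N_s\mu_s$, and define the norm $p_N(x)=\|\sum x_su_s\chi_{B_s}\|_{Y'}$. If $N\le\alpha N'$ and $\alpha\ge1$, then $p_N\le\alpha p_{N'}$. So $p_N$ depends continuously on $N$.

Let $t=t(N)$ maximize $\sum m_s\log t_s$ over the positive vectors with $p_N(t)\le1$. By strict concavity, $t(N)$ is unique and hence continuous in $N$. Differentiating along segments starting at $t$, we get
\begin{equation}\label{lagr}
\sum_s\frac{m_sx_s}{t_s}\le n\,p_N(x),\qquad x\ge0 .
\end{equation}
Since $Y'$ is norming and conditional expectations are contractions, this gives
\begin{equation}\label{lagr2}
\Big\|\sum_s\frac{f_s}{t_sN_s}\chi_{B_s}\Big\|_Y\le n .
\end{equation}
Consider the map which replaces each $N_s$ by the point of $[1,M_s]$ nearest to $\lambda t_s(N)N_s$. By Brouwer's theorem, it has a fixed point $N$. Split the indices into $\Lv_-$, $\Lv$ and $\Lv_+$, according to whether $\lambda t_s<1$, $\lambda t_s=1$ or $\lambda t_s>1$.

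On $\Lv_-$ we have $N_s=1$, and so $p_N(\chi_{\Lv_-})\le1$. Then \eqref{lagr} gives $\sum_{\Lv_-}m_s\le n/\lambda$.

On $\Lv_+$ we have $N_s=M_s$, and $v=\sum_{\Lv_+}u_s\chi_{B_s}$ satisfies $\|v\|_{Y'}\le\lambda$. The function $h=\sum_{\Lv_+}(Kf_s/M_s)\chi_{B_s}$ is bounded by $1$ and has integral at most $K\|f\|_1$. Hence
$$
K\sum_{\Lv_+}m_s=\int hv\le\lambda\,\varphi_Y(K\|f\|_1).
$$

On $\Lv$ we have $t_s=1/\lambda$. The two norm estimates follow from $p_N(t)\le1$ and \eqref{lagr2}, once $N_s$ is replaced by its integer part, which is at least $N_s/2$.
\end{proof}

\begin{proposition}\label{outof}
If $X$ is tame, then every r.i.\ space $Y$ isomorphic to a complemented subspace of $[S,X]$ is tame.
\end{proposition}

\begin{proof}
If $X$ or $Y$ is separable, then $Y$ is separable and there is nothing to prove. So assume that both have the Fatou property. Let $J\colon Y\to Z$ and $P\colon Z\to Y$ have norms at most $C$, with $PJ=\mathrm{Id}$. Suppose that, for some $c>0$, we have $\rho_n(Y)>3c$ for infinitely many $n$. Fix such an $n\ge2$ and an integer $\lambda\ge4/c$.

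There are disjointly supported $y_1,\dots,y_n\ge0$ in the unit ball of $Y$ whose sum $y$ satisfies $\tau_Y(y)>3cn$. By Lemma~\ref{tails}(b) and the Fatou property, there is a sequence of disjointly supported simple functions $0\le f_r\le y$, with supports of finite measure and $\|f_r\|_Y>cn$. We write each $f_r$ as a sum over disjoint sets, each contained in the support of a single $y_j$. Choose $u_r\ge0$, constant on these sets, with $\|u_r\|_{Y'}\le1$ and $\int f_ru_r>cn$, and discard the sets on which $f_ru_r=0$.

After passing to a subsequence, we can find $K_r>0$ such that
$$
\frac{\varphi_Y(K_r\|f_r\|_1)}{K_r}\to0,\qquad\sum_r\big(|\supp f_r|+K_r\|f_r\|_1\big)\le|I| .
$$
Indeed, if $I=\R^+$ and $\varphi_Y(t)/t\to0$ as $t\to\infty$, it suffices to take $K_r$ large. Otherwise $Y\subset L^1$, so $\|f_r\|_1\to0$, and we take $K_r=\|f_r\|_1^{-1/2}$.

Apply Lemma~\ref{balance} to $f_r$, $u_r$ and $K_r$, and drop $r$ from the notation for the resulting data. If $r$ is large, then $\sum_{s\in\Lv}f_su_s\mu_s\ge cn/2$. Let $\Lv_j$ consist of those $s\in\Lv$ for which $A_s\subset\supp y_j$. For $a=(s,i)\in\A$, choose a set $A_a\subset I$ of measure $\mu_s$. By the choice of $K_r$, all these sets, for all $r$, can be taken pairwise disjoint. Define
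$$
F_a=\frac1{2C}J(f_s\chi_{A_a})\in Z,\qquad\widetilde U_a=\frac1{2C}P^*(u_s\chi_{A_a})\in Z^* .
$$

The functionals $\widetilde U_a$ need not belong to $Z'$. However, the adjoint of $\pi\colon(Z')^*\to Z$ maps $Z^*$ contractively into $(Z')^{**}$ and preserves the action on $Z$. By the principle of local reflexivity \cite{AK}, there is a linear map of norm at most $2$ from the span of the $\widetilde U_a$ into $Z'$, whose values $U_a$ satisfy $\int F_aU_a=\widetilde U_a(F_a)$. Thus
$$
\sum_{a\in\A}\int H_aU_a=\frac1{4C^2}\sum_{s\in\Lv}f_su_s\mu_s\ge\frac{cn}{8C^2}.
$$

Condition (i) of Lemma~\ref{key} holds because the functions indexed by a transversal add up to rearrangements of parts of $y_j$ and of $u_r$. Condition (ii) is given by Lemma~\ref{balance}. Let $\eta_r$ be the best constant in (iii). Choose a transversal and signs attaining it, and put $F_{r,j}=\sum_{a\in\sigma_j}\e_aF_a$. Any finite sum $\sum_r\pm F_{r,j}$ is the image under $J/(2C)$ of a function whose decreasing rearrangement is at most $y_j^*$. So Lemma~\ref{thin} gives $\limsup_r\eta_r\le4\rho_n(X)$. By Lemma~\ref{key},
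$$
\frac c{8C^2}\le32\lambda^{-1/2}+4C_\lambda\rho_n(X).
$$
Letting $n\to\infty$ along the admissible values, and then $\lambda\to\infty$, we reach a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a tame r.i.\ space; for instance, a separable r.i.\ space, an Orlicz space or a Lorentz space $\Lambda_\varphi$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $[S,X]$ is isomorphic to an r.i.\ space on $(0,1)$ or on $\R^+$.
\item[(b)] $[S,X]$ is isomorphic to $L^1(0,1)$.
\item[(c)] $[S,X]=L^1(w)$, where $w(t)=\|\min(1/t,1/\cdot)\|_X$.
\item[(d)] $\Gamma_X=\{f\colon\int_0^\infty f^*w<\infty\}$.
\end{itemize}
\end{theorem}

\begin{proof}
An r.i.\ space isomorphic to $[S,X]$ is tame by Proposition~\ref{outof}. So (a) implies (c) by Theorem~\ref{into}. Clearly (c) implies (b), and (b) implies (a). The equivalence of (c) and (d) is Proposition~\ref{crit}.
\end{proof}

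\begin{corollary}\label{upper}
If $X$ satisfies an upper $p$-estimate for some $p>1$, then $[S,X]$ is not isomorphic to any r.i.\ space. In particular, this holds for $Ces_\infty=[S,L^\infty]$.
\end{corollary}

\begin{proof}
Dilation by an integer $n$ has norm at most $Cn^{1/p}$ on $X$. Hence $S$ is bounded on $X$, and $\|f\|_Z\approx\|f^\sharp\|_X$. If (c) held, the functions $\chi_{I_k}/\|\chi_{I_k}\|_X$ would be equivalent in $X$ to the unit vector basis of $\ell^1$. This contradicts the upper estimate.
\end{proof}

\section{A space isomorphic to its optimal domain}\label{s5}

We are going to see that some hypothesis on $X$ is needed in Theorem~\ref{main}. The construction combines Johnson's universal $\ell^\infty$-sums \cite{J} with the idea, due to Lindenstrauss \cite{L}, of placing an unconditional basis at widely separated scales of a symmetric space.

Let $\Pi_m$ restrict a function to $[2^{-m},2^m)$ and average it over the dyadic intervals of length $2^{-m}$.

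\begin{lemma}\label{ultra}
Let $X$ have the Fatou property, and let $W$ be $X$ or $Z$. Then $W$ is isomorphic to a complemented subspace of $(\bigoplus_m\Pi_mW)_{\ell^\infty}$.
\end{lemma}

\begin{proof}
The $\Pi_m$ are contractions on $W$, so $f\mapsto(\Pi_mf)_m$ is a contraction into the sum. Send a bounded sequence $(f_m)$ to $\pi\Phi\in W$, where $\Phi$ is its weak$^*$ limit in $(W')^*$ along a fixed free ultrafilter. If $f_m=\Pi_mf$, then $\Phi-f$ vanishes on the bounded functions with compact support in $\R^+$, which form an order dense ideal of $W'$. Thus $\Phi-f$ is singular, and $\pi\Phi=f$.
\end{proof}

\begin{theorem}\label{counter}
Let $1<p<\infty$. There is an r.i.\ space $X$ with the Fatou property such that $L^{p,1}\subset X\subset L^{p,\infty}$, $S$ is bounded on $X$, and $[S,X]$ is isomorphic to $X$ but is not a weighted $L^1$-space.
\end{theorem}

\begin{proof}
Choose a sequence of finite-dimensional spaces with normalized $1$-unconditional bases, such that every finite-dimensional Banach lattice is $2$-isomorphic to one of them, and each of them is repeated infinitely often. Let $U$ be their $\ell^\infty$-sum, with the coordinates numbered by $i\ge1$. Then $U$ is a nonseparable sequence lattice with the Fatou property, $\|a\|_\infty\le\|a\|_U\le\|a\|_1$, and $U$ is isomorphic to $\ell^\infty(U)$.

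Fix $0<\delta<\min(1/p,1/p')$, and define
$$
t_i=2^{i^2},\qquad v_i(t)=t^{-1/p'}\min(t/t_i,t_i/t)^\delta .
$$
The function $t^{1/p'-\delta}v_i(t)$ decreases and $t^{1/p'+\delta}v_i(t)$ increases. So $v_i$ is decreasing and, uniformly in $i$,
\begin{equation}\label{weights}
\int_t^\infty\frac{v_i(s)}s\,ds\le Cv_i(t),\qquad tv_i(t)\le\int_0^tv_i\le Ctv_i(t).
\end{equation}
Let $X$ be the space with norm
$$
\|f\|_X=\sup_{t>0}t^{1/p}f^{**}(t)+\Big\|\Big(\int_0^\infty f^*v_i\Big)_{i\ge1}\Big\|_U .
$$
It is r.i., has the Fatou property, and is contained in $L^{p,\infty}$. It contains $L^{p,1}$, because $\sum_iv_i(t)\le Ct^{-1/p'}$. The first estimate in \eqref{weights} gives $\int f^{**}v_i\le C\int f^*v_i$. Hence $S$ is bounded on $X$, and $X\subset[S,X]$.

Consider the operators
$$
Ta=\sum_ja_jt_j^{-1/p}\chi_{[t_j,2t_j)},\qquad Qf=\Big(t_i^{-1/p'}\int_{t_i}^{2t_i}f\Big)_{i\ge1},
$$
which satisfy $QTa=a$. We have $|Ta(t)|\le2\|a\|_\infty t^{-1/p}$ and, by \eqref{weights},
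$$
\int(Ta)^*v_i\le\sum_j|a_j|t_j^{-1/p}\int_0^{t_j}v_i\le C\sum_j|a_j|2^{-\delta|i^2-j^2|}\le C'\big(|a_i|+2^{-\delta i}\|a\|_\infty\big).
$$
So $T\colon U\to X$ is bounded. Also, $S|f|\ge(4t_i)^{-1}\int_{t_i}^{2t_i}|f|$ on $(2t_i,4t_i)$, and $\int_0^{t_i}v_i\ge t_i^{1/p}$. Hence $|(Qf)_i|\le4\int(S|f|)^*v_i$, and $Q\colon[S,X]\to U$ is bounded.

Thus both $X$ and $[S,X]$ contain complemented copies of $U$. By Lemma~\ref{ultra}, both are isomorphic to complemented subspaces of $U$. Since $U$ is isomorphic to $\ell^\infty(U)$, Pe\l czy\'nski's decomposition method \cite{AK} shows that both are isomorphic to $U$. In particular $[S,X]$ is not separable, and so it is not a weighted $L^1$-space.
\end{proof}

\section{Optimal domain for the Lorentz and Marcinkiewicz spaces}\label{s6}

For $X=\Lambda_\varphi$, put $\theta_\varphi(t)=\int_t^\infty\varphi'(s)\,ds/s$. Then
$$
tw(t)=\int_0^\infty\min(1,t/x)\,d\varphi(x)=\varphi(t)+t\theta_\varphi(t),
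$$
so the domain is nontrivial exactly when $\theta_\varphi$ is finite. Theorem 4.4 of \cite{DS} states that $[S,\Lambda_\varphi]=L^1(\theta_\varphi)$ if $\theta_\varphi$ is finite, $\varphi(0^+)=0$, and condition (c) below holds. We show that without (c) the domain is not even isomorphic to an r.i.\ space.

\begin{theorem}\label{lorentz}
If $\theta_\varphi$ is finite, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $[S,\Lambda_\varphi]$ is isomorphic to an r.i.\ space.
\item[(b)] $[S,\Lambda_\varphi]=L^1(\theta_\varphi)$.
\item[(c)] There is $C>0$ such that $\varphi(t)\le Ct\,\theta_\varphi(t)$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $t\theta_\varphi(t)\to0$ as $t\to0$, (c) forces $\varphi(0^+)=0$. So (c) implies (b) by the result just quoted, and (b) clearly implies (a).

Assume (a). By Theorem~\ref{main}, $[S,\Lambda_\varphi]=L^1(w)$. The function $\Phi(t)=tw(t)=\|S\chi_{(0,t)}\|_{\Lambda_\varphi}$ is concave, with $\Phi'=\theta_\varphi$. Comparing the two norms of $\chi_{(0,Kt)}$, for $K>1$, we get
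$$
\Phi(t)\log K\le\int_t^{Kt}\frac{\Phi(s)}s\,ds\le C\,\Phi(Kt),
$$
with $C$ independent of $t$ and $K$. For $K=e^{2C}$ this gives $\Phi(Kt)\ge2\Phi(t)$. Therefore
$$
\varphi(t)\le\Phi(t)\le\Phi(Kt)-\Phi(t)\le(K-1)\,t\,\theta_\varphi(t).\qedhere
$$
\end{proof}

\begin{example}
Condition (c) fails for $\varphi(t)=\min(1,t)$, so $[S,L^1+L^\infty]$ is not isomorphic to an r.i.\ space. For $X=L^{p,q}$, with $1<p<\infty$ and $1\le q\le\infty$, we have $\Gamma_X=X$ and $w(t)\approx t^{-1/p'}$. By Theorem~\ref{main}(d), $[S,L^{p,q}]$ is isomorphic to an r.i.\ space if and only if $q=1$. This strengthens \cite[Proposition 4.5(c)]{DS}.
\end{example}

We finish with the Marcinkiewicz spaces $M_\psi$, normed by $\sup_t\psi(t)^{-1}\int_0^tf^*$, where $\psi$ is positive, increasing and concave. Here tameness is not needed.

\begin{proposition}\label{marc}
For every $\psi$, the space $[S,M_\psi]$ is isomorphic to a complemented subspace of $[S,L^\infty]$. Consequently, the equivalences of Theorem~\ref{main} hold for $X=M_\psi$.
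\end{proposition}

\begin{proof}
Let
$$
q(f)=\sup_{t>0}\frac1{\psi(t)}\int_0^tS|f|=\sup_{t>0}\frac1{\psi(t)}\int_0^\infty|f(x)|\log^+\frac tx\,dx .
$$
For $y\ge t$ we have $S|f|(y)\le\frac2y\int_y^{2y}S|f|\le4q(f)\psi(t)/t$. Hence $q(f)\le\|S|f|\,\|_{M_\psi}\le5q(f)$.

On the finite-dimensional space $\Pi_mZ$, we may restrict the supremum to finitely many values of $t$, losing at most a factor $2$. The norm then takes the form $\max_t\sum_sk_{ts}|x_s|$, for a finite nonnegative matrix. The kernel $\log^+(t/x)$ is totally positive of order two, and so
\begin{equation}\label{tp}
k_{ts'}k_{t's}\le k_{ts}k_{t's'},\qquad t\le t',\ s\le s' .
\end{equation}
Rescaling the coordinates, we assume that each column has maximum $1$.

Let $s_1$ be the first column. Given $s_i$, let $m_i$ be a row with $k_{m_is_i}=1$, let $t_i$ be the last row with $k_{t_is_i}\ge1/2$, and let $s_{i+1}$ be the first column after $s_i$ with $k_{t_is_{i+1}}<1/4$, if there is one. The columns are thereby divided into intervals $B_i$ starting at $s_i$, and row $t_i$ is at least $1/4$ on $B_i$. From \eqref{tp} we obtain $m_i\le t_i<m_{i+1}$, and also:
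\begin{itemize}
\item if $t\le m_i$, then $k_{ts}\le k_{ts_i}$ on $B_i$, and $k_{ts_{i+1}}\le k_{ts_i}/2$;
\item if $t\ge m_{i+1}$, then $k_{ts}\le k_{ts_{i+1}}$ on $B_i$, and $k_{ts_i}\le k_{ts_{i+1}}/2$.
\end{itemize}
For a given row $t$, at most one $i$ falls in neither case. Thus $\sum_i\max_{s\in B_i}k_{ts}\le5$, and
$$
\frac14\max_i\sum_{s\in B_i}|x_s|\le\max_t\sum_sk_{ts}|x_s|\le5\max_i\sum_{s\in B_i}|x_s| .
$$
By Lemma~\ref{ultra}, $Z$ is isomorphic to a complemented subspace of a countable $\ell^\infty$-sum of finite-dimensional $\ell^1$-spaces. Such a sum is isomorphic to a complemented subspace of $(\bigoplus_kL^1(I_k))_{\ell^\infty}$, which is isomorphic to $[S,L^\infty]$ by Proposition~\ref{block}.

Finally, $L^\infty$ is tame. So any r.i.\ space isomorphic to $[S,M_\psi]$ is tame by Proposition~\ref{outof}, and we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

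\end{document}
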